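# HOW HIGH IS $T_c$ WHEN SCREENED COULOMB REPULSION DRIVES D-WAVE PAIRING?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the static gap equation for the screened long range Coulomb interaction on the square lattice at Van Hove filling, asymptotically in the coupling $\alpha\propto e^2$. The $d_{x^2-y^2}$ transition temperature is nearly a power law, $T_c=\alpha^2\exp[-(\gamma+o(1))(\ln 1/\alpha)^{2/3}]$, with $\gamma$ independent of band parameters and local fields. When the Kohn-Luttinger exchange diagrams are kept, we prove that this symmetry has strictly the highest $T_c$, and that $9.3<\gamma<10.2$. Without them, a $d_{x^2-y^2}$ solution obeys the same law with a different $\gamma$, and exists at every coupling.

---

Repulsive interactions can pair electrons once screening has given them enough wave vector structure [1]. Levin, Liu and Maly [2], and Liu and Levin [3], found numerically that on a two dimensional lattice near a Van Hove singularity, the screened Coulomb interaction produces $d_{x^2-y^2}$ pairing. Ref. [2] left the size of $T_c$ open. Can this symmetry be established analytically, and at what temperature does it set in? We address both questions through the linearized gap equation

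$$\Delta(k)=-\int_{k'}\Gamma(k,k')M(k')\Delta(k'),\qquad M(k)=\frac{\tanh[\xi(k)/2T]}{2\xi(k)},\tag{1}$$

where $\int_k=\int d^2k/(2\pi)^2$ runs over the whole Brillouin zone.

Other treatments have reached differing conclusions. González, Guinea and Vozmediano [4] obtained d-wave pairing in a two-patch theory when screening makes scattering between the saddles exceed scattering within them, with $T_c$ exponentially small in the difference. Weak coupling expansions for the Hubbard model also give d-wave pairing with an exponentially small $T_c$ [5]. Alexandrov and Kabanov [6], using a fixed short screening length on the lattice, concluded that weak Coulomb repulsion cannot give d-wave pairing. Raghu *et al.* [7] answered this for finite range interactions, but treated the Coulomb case only approximately and in the continuum. Closest in method to the present work, Ojajärvi *et al.* [8] studied a Hubbard interaction at a single saddle in logarithmic variables. They found triplet pairing, with a power law $T_c$ only for higher order saddles. Here the saddles are ordinary, and the power law comes from the range of the interaction.

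We set the hopping and the lattice constant to one, and take

$$\xi(k)=-2(\cos k_x+\cos k_y)+4t'(1+\cos k_x\cos k_y)-\delta,\qquad 0<|t'|<\tfrac12 .$$

At $\delta=0$ the saddles $X=(\pi,0)$ and $Y=(0,\pi)$ lie on the Fermi surface. Let $Q=(\pi,\pi)$, and let $|q|$ be the distance from $q$ to the reciprocal lattice. The bare interaction is $v(q)=\alpha u(q)$. We assume that $u$ is positive, has the symmetry of the square, is Lipschitz near $Q$, and that $u(q)-2\pi/|q|$ is bounded. With $f$ the Fermi function, put

$$L(p,p')=\frac{f(\xi(p))-f(\xi(p'))}{\xi(p')-\xi(p)},\qquad \chi(q)=\int_pL(p,p+q),\qquad W=\frac{v}{1+2v\chi}.$$

This includes local field effects whenever the orbital form factor depends only on the momentum transfer. The polarization matrix then has rank one, and inverting the dielectric matrix gives this $W$, with $v$ summed over Umklapp vectors.

The pairing kernel is

$$\Gamma(k,k')=W(k-k')\,[1+2\theta V_1(k,k')]+\theta V_2(k,k'),\tag{2}$$

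$$V_1=\int_pW(k-p)L(p,p+k'-k),\qquad V_2=\int_pW(k-p)W(k'-p)L(p,p-k-k').$$

The choice $\theta=0$ is the static random phase approximation of Ref. [2]. The choice $\theta=1$ restores the vertex and crossed diagrams of Kohn and Luttinger, with screened lines [1,6]. They turn out to be as large as the wave vector dependence of $W$ itself.

As in the mathematical theory of the gap equation [9], we use the compact self-adjoint operator $K=-M^{1/2}\Gamma M^{1/2}$. Let $\lambda_\rho(T)$ be the top of its spectrum in the representation $\rho$ of the square group. It is continuous in $T$. The transition temperature is $T_\rho=\sup\{T:\lambda_\rho(T)\ge1\}$, or zero if there is no such $T$. The $d_{x^2-y^2}$ representation is $B_{1g}$.

**Theorem 1.** *Fix $t'$, $u$, $\theta\in[0,1]$ and $S\ge11$. Put $\ell=\ln(1/\alpha)$ and $T_*=\alpha^2\exp(-S\ell^{2/3})$, and let $|\delta|\le T_*$.*

*(a) As $\alpha\to0$, uniformly in $\delta$ and in $T\ge T_*$,*

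$$\lambda_\rho(T)=\Lambda_\rho\,\frac{[\ln_+(\alpha^2/T)]^3}{128\,\ell^2}+o(1).\tag{3}$$

*Here $\ln_+=\max(\ln,0)$, and $\Lambda_\rho$ is $\Lambda^+$ for $A_{1g}$ and $B_{1g}$, $\Lambda^-$ for $A_{2g}$ and $B_{2g}$, and $0$ for the triplet representation. The numbers $\Lambda^\pm$, defined below, depend only on $\theta$.*

*(b) With $\gamma=(128/\Lambda^+)^{1/3}$,*

$$T_{B_{1g}}=\alpha^2\exp\big[-(\gamma+o(1))\,\ell^{2/3}\big].\tag{4}$$

*For $\theta=1$ one has $9.3<\gamma<10.2$.*

*(c) If $\theta\ge1/3$ and $\alpha$ is small enough, then $T_{B_{1g}}>T_\rho$ for every other $\rho$.*

**Theorem 2.** *Let $\theta=0$ and $\delta=0$. For every $\alpha>0$ there is $c>0$ such that $\lambda_{B_{1g}}(T)\ge c\ln(1/T)$ at low $T$. In particular $T_{B_{1g}}>0$.*

Why should $T_c$ scale as $e^4$? For $|q|\lesssim\alpha$ screening is complete, and $W\simeq1/2\chi$ is of order $1/\ell$ rather than $\alpha$. Near a saddle $\chi$ varies logarithmically, so $W$ varies by $s/\ell^2$, where $s\simeq\ln(\alpha^2/T)$. The states that feel this variation have pair susceptibility of order $s^2$ [10]. They avoid the constant part of $W$ by a sign change of the gap, much as in the Morel-Anderson mechanism [11]. This suggests $\lambda\sim s^3/\ell^2$.

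To make this precise we begin with a simple model, to which Eq. (1) will later be reduced. Let $\langle\cdot\rangle$ be the uniform average over the triangle $a,b\ge0$, $a+b\le1$. For two points of the triangle, put

$$A=\min(a,a'),\quad B=\min(b,b'),\quad G=(2-3\theta)(A+B)+4\min(A,B).\tag{5}$$

With $m=\min(a,b)$ we have $\min(A,B)=\min(m,m')$. Since $\min(a,a')=\int_0^\infty 1_{a>z}1_{a'>z}\,dz$, the quadratic form of $G$ is $\mathcal Q=(2-3\theta)\mathcal Q_1+4\mathcal Q_2$, where

$$\mathcal Q_1(F)=\int_0^1\big(\langle F1_{a>z}\rangle^2+\langle F1_{b>z}\rangle^2\big)dz,\qquad \mathcal Q_2(F)=\int_0^{1/2}\langle F1_{m>z}\rangle^2dz .$$

Define $\Lambda^\pm$ as the supremum of $\mathcal Q(F)$ over real $F$ with $\langle F\rangle=0$, $\langle F^2\rangle\le1$ and $F(b,a)=\pm F(a,b)$.

**Lemma 1.** *For $F$ of zero mean and either parity, $\mathcal Q_1(F)\le\langle F^2\rangle/6$. Moreover*

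$$\Lambda^+\ge\frac{22-9\theta}{105},\qquad \Lambda^-\le\frac{(2-3\theta)_+}{6},\tag{6}$$

*and for $\theta\ge1/3$ the first bound strictly exceeds the second. For $\theta=1$, $\Lambda^+\le16/(9j^2)$, where $j=3.3756\ldots$ is the first positive zero of $J_{2/3}$.*

*Proof.* For parity $\pm$ we have $\mathcal Q_1=\frac12\int\langle F(1_{a>z}\pm1_{b>z})\rangle^2dz$. Since $F$ has zero mean, the Cauchy-Schwarz inequality bounds $\mathcal Q_1/\langle F^2\rangle$ by half the integrated variance,

$$\int_0^1\big[(1-z)^2\pm(1-2z)_+^2-(1\pm1)(1-z)^4\big]dz .$$

This is $1/10$ for even $F$ and $1/6$ for odd $F$. For odd $F$ we also have $\mathcal Q_2=0$, which gives the bound on $\Lambda^-$.

Next take $F=2m-\frac13$, which has zero mean and $\langle F^2\rangle=1/18$. Direct integration gives

$$\langle F1_{m>z}\rangle=\tfrac43z(1-2z)_+^2,\qquad \langle F1_{a>z}\rangle=\tfrac13\big[(1-z)^2(1-2z)-(1-2z)_+^3\big].$$

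Thus $\mathcal Q_2=2/945$ and $\mathcal Q_1=1/630$, which gives the bound on $\Lambda^+$. At $\theta=1/3$ the two bounds are $19/105>1/6$. The second falls faster with $\theta$ until it vanishes, while the first stays positive.

Finally, $\mathcal Q\le4\mathcal Q_2$ when $\theta=1$. The variable $1-2m$ has density $2y$ on $[0,1]$. Put $\Phi(y)=\langle F1_{1-2m<y}\rangle$. Then $\Phi(0)=\Phi(1)=0$, $\mathcal Q_2=\frac12\int\Phi^2$, and $\langle F^2\rangle\ge\int\Phi'^2/2y$. The operator $-(\Phi'/2y)'$ has the positive Dirichlet eigenfunction $yJ_{2/3}(jy^{3/2})$, so its lowest eigenvalue is $9j^2/8$. Hence $\mathcal Q_2\le4\langle F^2\rangle/9j^2$. ∎

We now turn to the lattice problem, starting with the particle-hole bubbles. Below, $C$ and $c$ denote positive constants that may change from line to line. Near the saddles,

$$\xi(X+p)=E_X(p)-\delta+O(|p|^4),\qquad E_X(p)=p_+p_-,\qquad p_\pm=\sqrt{1+2t'}\,p_y\pm\sqrt{1-2t'}\,p_x,$$

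and likewise at $Y$, with $E_Y(p_x,p_y)=E_X(p_y,p_x)$. The measure is $(\nu/2)\,dp_+dp_-$, where $\nu=1/(4\pi^2\sqrt{1-4t'^2})$. The identity

$$E_X(p)+E_Y(p)=4t'|p|^2\tag{7}$$

shows that the two saddles have no null direction in common. The function $L$ is the average of $-f'$ between its two energies, and is at most the inverse of their separation. Therefore

$$0\le L(p,p')\le\frac{C}{T+|\xi(p)|+|\xi(p')|}\le CM(p).\tag{8}$$

**Lemma 2.** *Let $r_0$ be a small constant and $T$ small. Suppose $|\delta|\le T$, $|q|^4\le T$ and $2|q|\le r\le r_0$. There is a constant $\nu'>0$ such that, for every $\epsilon>0$,*

$$\int_{|p|\le r}L(X+p,X+p+q)=\nu\ln_+\frac{r^2}{T+|E_X(q)|}+O(1),\tag{9}$$

$$\Big|\int_{|p|\le r}L(X+p,Y+p+q)-\nu'\mathcal L\Big|\le\epsilon\mathcal L+C_\epsilon,\qquad \mathcal L=\ln_+\frac{r^2}{T+|q|^2}.\tag{10}$$

*The same holds with $X$ and $Y$ interchanged, and*

$$\chi(q)=\nu\ln\frac1{T+|E_X(q)|}+\nu\ln\frac1{T+|E_Y(q)|}+O(1).\tag{11}$$

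*Proof.* Write $L(p,p+q)=-\int_0^1f'\big((1-\tau)\xi(p)+\tau\xi(p+q)\big)d\tau$ and shift $p$ by $\tau q$. The bubble becomes a $\tau$ average of the thermal density of states of the band

$$\xi_\tau(p)=(1-\tau)\xi(p-\tau q)+\tau\xi(p+(1-\tau)q).$$

The shifted disc lies between the discs of radii $r/2$ and $2r$ about $X$. The band $\xi_\tau$ differs from $\xi$ by $O(|q|^2)$, together with its derivatives. It has a saddle at $X+O(|q|^3)$, with energy $e_\tau=\tau(1-\tau)E_X(q)+O(T)$.

By the Morse lemma with parameters, there are coordinates in which $\xi_\tau=e_\tau+y_+y_-$ and the measure is $(\nu/2)[1+O(|y|+|q|^2)]dy_+dy_-$. In a box $|y_\pm|\le r$, the density of states of $y_+y_-$ at energy $E$ is $2\ln_+(r^2/|E|)$. After thermal averaging, the correction to the measure contributes $O(1)$, and the main term is $\nu\ln_+[r^2/(T+|e_\tau|)]+O(1)$. Since $\ln\tau(1-\tau)$ is integrable, Eq. (9) follows. Away from the saddles $\xi_\tau$ has no critical point near zero energy, so the rest of the zone contributes $O(1)$. This gives Eq. (11).

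For Eq. (10), first consider $|p|\le C|q|$. There Eq. (8) gives $L\le C|E_X(p)E_Y(p+q)|^{-1/2}$. The product consists of four affine factors, whose zero lines are pairwise nonparallel by Eq. (7). At each $p$ one factor has modulus at least $c|q|$, because $\max(|p|,|p+q|)\ge|q|/2$. For the other three, Hölder's inequality gives

$$\int|l_1l_2l_3|^{-1/2}\le\prod_{i<k}\Big(\int|l_il_k|^{-3/4}\Big)^{1/3}\le C|q|^{1/2}.$$

This region therefore contributes $O(1)$. So does the region $|p|^2\le T$.

Elsewhere, Eqs. (7) and (8) give $L\le C/|p|^2$. Fix a non-null direction $\hat p$, and let $|p|$, $|q|/|p|$ and $T/|p|^2$ tend to zero. Then $|p|^2L$ tends to $1/(|E_X(\hat p)|+|E_Y(\hat p)|)$ if the two energies have opposite signs, and to zero otherwise. The signs are opposite near the axes. By dominated convergence the angular integral tends to a positive constant. Integrating over $\ln|p|$ gives Eq. (10). ∎

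Which states take part in the pairing? Introduce the scales

$$h=\ell^{2/3},\qquad R=\alpha\ell^{20},\qquad W_0=\frac1{8\nu\ell}.$$

Let $D_X=\{X+p:|p_\pm|\le R\}$, and let $D_Y$ be its mirror image in the zone diagonal. We call these the cores. For $T_*\le T\le R^2$ and $|q|\le CR$, Eq. (11) gives $2\chi(q)=1/W_0+O(h)$. Using also $W\le v$, we find in this range of $T$ that

$$W\le\frac C\ell\ \text{ for all }q,\qquad W\le C\ell^{-20}\ \text{ for }|q|\ge cR,\qquad W=W_0[1+O(h/\ell)]\ \text{ for }|q|\le C\alpha .\tag{12}$$

**Lemma 3.** *Let $d(k)$ be the distance to the nearer saddle. For $T\ge T_*$,*

$$\int M\le C\ell^2,\qquad |\Gamma(k,k')|\le\frac{C\alpha\ell^2}{|k-k'|},\qquad \|1_{d\ge r}K\|^2\le\frac{C\alpha\ell^9}{r}.\tag{13}$$

*For $T>R^2$, $\|K\|=o(1)$.*

*Proof.* The first bound follows from $M\le C/(T+|\xi|)$ and the logarithmic density of states.

The integral of $M$ over a disc of radius $r$ about $k$ is at most $Cr^2/T$. If $r\le d(k)/2$, the band velocity near the Fermi surface in this disc is at least $cd(k)$, so the integral is also at most $C\ell r/d(k)$. Together with the first bound, these show that it never exceeds $C\ell^2r/(d(k)+\sqrt T)$. Now sum over dyadic radii, using $Cr^2/T$ for $r<T$. The result is

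$$\int_p\frac{\alpha M(p)}{|k-p|}\le\frac{C\alpha\ell^3}{d(k)+\sqrt T}.\tag{14}$$

Put $w(q)=\min(1,\alpha/|q|)$ for $T\le R^2$, and $w(q)=\alpha/|q|$ for $T>R^2$. In both cases $W\le Cw$ and $I(k):=\int_pw(k-p)M(p)\le C\ell^2$. One of $|k-p|$ and $|k'-p|$ is at least $|k-k'|/2$, so Eq. (8) gives

$$|\Gamma(k,k')|\le Cw(k-k')[1+I(k)+I(k')]\le C\ell^2w(k-k').$$

The Schur test with weight $M^{1/2}$ now gives $\|1_{d\ge r}K\|^2\le C\ell^4\,\sup_{d\ge r}I\,\sup I$. With Eq. (14) this is the third bound. For $T>R^2$ the same test gives $\|K\|\le C\alpha\ell^5/R$. ∎

Thus only $T\le R^2$ matters, and restricting $K$ to the cores changes it by $O(\ell^{-11/2})$ in norm. In each of the four quadrants of $D_X$ we use the variables

$$a=\ln\frac R{|p_+|},\qquad b=\ln\frac R{|p_-|},\qquad s=\ln\frac{R^2}T=\ln\frac{\alpha^2}T+O(\ln\ell),$$

and we carry them to $D_Y$ by reflection. In the cores $\xi=p_+p_-+O(T)$, and $|p_+p_-|=Te^{s-a-b}$. Hence in each quadrant

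$$M\frac{d^2k}{(2\pi)^2}=\frac\nu4\,g\,da\,db,\qquad g\le C\min(1,e^{s-a-b}),\qquad g\to1\ \text{ as }s-a-b\to\infty .\tag{15}$$

This is the origin of the triangle. Each core has total weight $O(h^2)$.

Call a pair of points *regular* if both satisfy $a+b\le s$, and the five numbers $0,a,b,a',b'$ differ pairwise by at least $\sqrt h$. By Eq. (15), the remaining pairs have weight $O(h^{7/2})$. We define $G$ and $\min(m,m')$ as in Eq. (5) when both points satisfy $a+b\le s$, and as zero otherwise.

**Lemma 4.** *Let $T_*\le T\le R^2$, and put $W_*(q)=2\pi\alpha/(|q|+\kappa)$ with $\kappa=2\pi\alpha/W_0$. Then*

$$\Gamma=W_*(k-k')-\nu W_0^2\,(G+\varepsilon_1)\qquad(k,k'\in D_X),\tag{16}$$

$$\Gamma=\alpha u(Q)\big[1+8\theta\nu'W_0\min(m,m')+W_0\varepsilon_2\big]\qquad(k\in D_X,\ k'\in D_Y).\tag{17}$$

*The remainders $\varepsilon_i$ are $O(h)$ everywhere and uniformly $o(h)$ on regular pairs. Consequently $M^{1/2}\varepsilon_iM^{1/2}$ has Hilbert-Schmidt norm $o(h^3)$.*

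*Proof.* Put $W_1=v/(1+v/W_0)$. As a function of $v\ge0$ this has Lipschitz constant one, so $W_1=W_*+O(\alpha)$. Also

$$W-W_1=-WW_1\,(2\chi-1/W_0),$$

which is $O(h/\ell^2)$ throughout $D_X\times D_X$.

For a regular pair in $D_X$, let $q$ be the sum or the difference of the two momenta, measured from $X$. Then $|q|\ll\alpha$ and

$$|E_X(q)|\asymp R^2e^{-A-B},\qquad |E_Y(q)|\asymp|q|^2\asymp R^2e^{-2\min(A,B)},$$

where $\asymp$ means equality up to bounded factors. The second relation follows from Eq. (7) and $|A-B|\ge\sqrt h$. Both energies are at least $cT$. Eqs. (11) and (12) then give

$$W-W_*=-\nu W_0^2\,[2(A+B)+4\min(A,B)+o(h)].$$

In $V_1$ and $V_2$, divide the integral at $|p-X|=\alpha$ and at $|p-X|=CR$, with $C$ large. The outermost part is negligible by Eqs. (8), (12) and (13). The other two parts contain a bubble of total weight $O(h)$, by Eq. (9). So $V_1=O(h/\ell)$ and $V_2=O(h/\ell^2)$ for all pairs. For regular pairs, the annulus has bubble weight $O(\ln\ell)$. The inner disc has weight $\nu(A+B)+O(\ln\ell)$, and there $W=W_0(1+o(1))$. Thus

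$$V_1=\nu W_0[A+B+o(h)],\qquad V_2=\nu W_0^2[A+B+o(h)].$$

Substituting in Eq. (2) proves Eq. (16).

Now let $k\in D_X$ and $k'\in D_Y$. A line carrying momentum $Q+O(R)$ equals $\alpha u(Q)[1+O(R+\alpha\ell^2)]$. For a regular pair, the sum and the difference of the momenta, each measured from its own saddle, have size $\asymp Re^{-\min(m,m')}$. The same division of the integrals, with Eq. (10) in place of Eq. (9), gives

$$V_1=W_0[2\nu'\min(m,m')+o(h)],\qquad V_2=2\alpha u(Q)W_0[2\nu'\min(m,m')+o(h)].$$

The factor 2 in $V_2$ counts the neighborhoods of $X$ and $Y$. Outside them, the product of the two lines is $O(\alpha\ell^{-20})$. For irregular pairs the square brackets are $O(h)$. This proves Eq. (17). ∎

We can now determine the size of $T_c$.

*Proof of Theorem 1(a) and (b).* By Lemma 3 and Eq. (17), we may keep only the block $D_X\times D_X$, with an error $o(1)$. Singlet gaps are even under inversion about $X$. The reflection $k_x\to-k_x$ exchanges $a$ and $b$. Under it, $A_{1g}$ and $B_{1g}$ are even, while $A_{2g}$ and $B_{2g}$ are odd. Triplet gaps have zero average over the four quadrants.

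It suffices to consider sequences $\alpha\to0$ along which $s/h\to\sigma\in[0,S]$. Use the coordinates $(a,b)/h$, and represent $\phi=M^{1/2}\Delta$ by $\tilde\phi=(\nu h^2g)^{1/2}\Delta$. This map is unitary if the quadrants are averaged over.

We have $\nu^2W_0^2h^3=1/64$. By Eqs. (15) and (16), the contribution of $\Gamma-W_*$ to $K$ therefore converges in Hilbert-Schmidt norm to the kernel $G/64$ on the triangle of side $\sigma$, acting on the quadrant average. After rescaling to the unit triangle, its Rayleigh quotient is

$$\frac{\sigma^3}{128}\,\frac{\mathcal Q(F)}{\langle F^2\rangle}.\tag{18}$$

If $\sigma=0$, the limit is the zero operator.

It remains to show that $W_*$ imposes $\langle F\rangle=0$ and has no other effect. The kernel $W_*(k-k')$ is positive definite, because $1/(|q|+\kappa)=\int_0^\infty e^{-z\kappa}e^{-z|q|}dz$ and $e^{-z|q|}$ has a positive Fourier transform in the plane. So it can only lower $K$.

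Let $\phi$ be normalized, with $\langle\phi,K\phi\rangle\ge-1$, and put $\psi=M^{1/2}\phi$. The rest of $K$ is bounded, so $\iint\psi W_*\psi\le C$. Apply the Cauchy-Schwarz inequality for this form to $\psi$ and a point mass at $X$. Since $W_*(0)=W_0$, we obtain

$$\Big|\int_k\frac{W_*(k-X)}{W_0}\psi(k)\Big|\le CW_0^{-1/2}=O(\ell^{1/2})=o(h).$$

The ratio $W_*/W_0$ lies between 0 and 1, and equals $1-O(1/\ell)$ for $|k-X|\le\alpha$. The rest of the core has weight $O(h\ln\ell)$. A second use of Cauchy-Schwarz thus gives $\int\psi=o(h)$. This says that every weak limit of $\tilde\phi$ has zero mean on the triangle. The limiting operator is compact, so $\limsup\lambda_\rho\le\sigma^3\Lambda_\rho/128$.

Conversely, $\lambda_\rho\ge0$ by compactness, so we may assume $\sigma\Lambda_\rho>0$. Take a bounded $F$ of zero mean and the required parity, supported away from the edges of the triangle. Such functions are dense among those defining $\Lambda^\pm$. Put $\Delta=F(a/s,b/s)$. In the even case, subtract an $o(1)$ constant on its support so that $\int M\Delta=0$ exactly. In the odd case this holds by symmetry. On the support, $W_*=W_0+O(\ell^{20}e^{-ch})$, so $W_*$ contributes $o(1)$. The Rayleigh quotient then tends to Eq. (18). This proves (a).

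By Lemma 1, $\Lambda^+\ge13/105$ for every $\theta\in[0,1]$. Hence $\gamma<10.2<S$, and Eq. (3) crosses unity above $T_*$. This gives Eq. (4). For $\theta=1$, Lemma 1 also gives $\gamma\ge(72j^2)^{1/3}>9.3$. ∎

What distinguishes $d_{x^2-y^2}$ from extended s-wave pairing? The two share the constant $\Lambda^+$, and differ only in the relative sign of the gap at $X$ and $Y$. That sign is fixed by the scattering in Eq. (17).

*Proof of Theorem 1(c).* For $\theta\ge1/3$, Lemma 1 gives $\Lambda^+>\Lambda^-\ge0$. Part (a) then disposes of $A_{2g}$, $B_{2g}$ and the triplet.

Set $T=T_{A_{1g}}$, so that $s/h\to\gamma$. Let $\phi$ be a real normalized $A_{1g}$ eigenfunction with eigenvalue 1, and let $\psi=M^{1/2}\phi$. Divide the zone into $\Omega_X=\{|k_x|>|k_y|\}$ and its complement $\Omega_Y$. Reversing the sign of $\phi$ on $\Omega_Y$ produces a normalized $B_{1g}$ function. Therefore

$$\lambda_{B_{1g}}(T)\ge1+4J,\qquad J=\int_{k\in\Omega_X}\int_{k'\in\Omega_Y}\psi(k)\Gamma(k,k')\psi(k').$$

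We show that $J>0$. Since $\phi=K\phi$, Eq. (13) gives $\|1_{d\ge r}\phi\|^2\le C\alpha\ell^9/r$. There are three kinds of pairs.

First, pairs with both points at $d\ge1$ contribute $O((\alpha\ell^9)^{3/2})$, by this bound and the Schur estimate of Lemma 3.

Second, consider the remaining pairs that have at least one point outside the cores. They satisfy $|k-k'|\ge1$, so $|\Gamma|\le C\alpha\ell^2$. The integral of $|\psi|$ is $O(\ell)$ over the zone and $O(\ell^{-9/2})$ outside the cores. These pairs contribute $O(\alpha\ell^{-3/2})$.

Third, pairs in $D_X\times D_Y$ are governed by Eq. (17). The values of $\psi$ in the two cores are mirror images, so altogether

$$J=\alpha u(Q)\Big[\Big(\int_{D_X}\psi\Big)^2+8\theta\nu'W_0\iint_{D_X\times D_X}\psi\,\min(m,m')\,\psi+o(\ell)\Big].\tag{19}$$

The normalized restrictions of $\phi$ to $D_X$ form a maximizing sequence in the proof of (a). Every weak limit point therefore yields an $F$ that attains $\Lambda^+$. By Lemma 1,

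$$4\mathcal Q_2(F)\ge\Lambda^+-\tfrac16(2-3\theta)_+>0 .$$

Hence the double integral in Eq. (19) is at least $ch^3=c\ell^2$, and $J\ge c\alpha\ell$ for small $\alpha$. So $\lambda_{B_{1g}}(T_{A_{1g}})>1$, and continuity in $T$ gives $T_{B_{1g}}>T_{A_{1g}}$. ∎

Does a d-wave solution survive when the coupling is not small? For the kernel of Ref. [2] the same construction shows that it does.

*Proof of Theorem 2.* Fix $\alpha$ and a small $\eta>0$. Now define the core size by $T=R^{2+\eta}$. Put $n=\ln(1/R)$, so that $s=\eta n$. Define regular pairs with $\sqrt s$ in place of $\sqrt h$, and measure $a$ and $b$ in units of $s$.

At $\delta=0$, the sum $\xi(p)+\xi(p+Q)=8t'(1+\cos p_x\cos p_y)$ vanishes only at $X$ and $Y$. By Eq. (8), the region away from the saddles thus contributes $O(1)$ to $\chi$ near $Q$. Also $1/v$ is bounded near $0$ and near $Q$. Lemma 2 then shows that $nW(k-k')$ is bounded on the cores. On regular pairs, as $T\to0$,

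$$nW\to\frac1{\nu(8+\eta G)}\ \text{ within a core},\qquad nW\to\frac1{8\nu'[1+\eta\min(m,m')]}\ \text{ between cores},$$

where $G$ is taken at $\theta=0$.

Choose $\Delta=F=\max(a,b)-\frac12$ on the triangle in $D_X$, the opposite sign in $D_Y$, and zero elsewhere. This is a $B_{1g}$ function. At fixed $m$, the variable $\max(a,b)$ is uniform on $[m,1-m]$. So $F$ is orthogonal to every function of $m$, and the limiting kernel between the cores drops out. So does the constant term in the expansion of $1/(8+\eta G)$. By Eq. (15),

$$\lambda_{B_{1g}}\ge\frac{\eta^2n}{2\langle F^2\rangle}\Big[\frac{\eta}{32}\mathcal Q_1(F)+O(\eta^2)+o(1)\Big].$$

Here $\mathcal Q_1(F)>0$, because $\langle F1_{a>z}\rangle>0$ for $\frac12<z<1$. Fixing $\eta$ small enough proves the theorem. ∎

How far can these results be taken? They are statements about Eqs. (1) and (2). Retardation, self energies, phase fluctuations and higher diagrams have not been estimated. The last of these include internal Cooper ladders, which can matter at a saddle [8]. Eq. (4) is asymptotic and holds in the narrow window $|\delta|\le T_*$, so it is not a numerical estimate for the cuprates.

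The gap in Theorem 1 has $d_{x^2-y^2}$ symmetry, but it also changes sign within each core, since $\langle F\rangle=0$. Its advantage over extended s-wave pairing is small, of order $\alpha$ up to powers of $\ell$.

We have not determined the leading symmetry for $\theta<1/3$. At $\theta=0$ the trial function $a-b$ gives $\Lambda^-\ge24/105$, above our lower bound of $22/105$ for $\Lambda^+$. Without exchange, $d_{xy}$ or g-wave pairing may therefore lead as $\alpha\to0$.

To summarize, the screened Coulomb gap equation at Van Hove filling has a $d_{x^2-y^2}$ solution with $T_c=\alpha^{2+o(1)}$, so the general exclusion of d-wave symmetry proposed in Ref. [6] does not extend to this filling. For $\theta=1$ the attraction at one saddle comes from charge fluctuations at the other, which supply the term $4\min(A,B)$ in Eq. (5). Exchange suppresses the $A_{2g}$ and $B_{2g}$ channels, and scattering between the saddles then selects $d_{x^2-y^2}$.
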